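\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fq}{\mathfrak q}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\newcommand{\qrem}{\leavevmode\unskip\nobreak\hfill$\spadesuit$}

\begin{document}

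\title[Asymptotic minimality of the all-light compactification]
{Asymptotic Minimality of the All-Light Compactification\\[2mm]
Point Counts and Betti Numbers of Smooth Models of $\M_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In fixed genus $g\ge2$, the cohomology of every Hassett compactification of
$\M_{g,n}$ grows factorially with $n$, and it is smallest in the all-light
chamber. We compare that chamber with smooth birational models which need
not have any modular meaning.

Over a finite field of characteristic $p>2g+1$, we determine the asymptotics
of the least number of points of a smooth proper model of $\M_{g,n}$, tame
orbifolds being counted with their twisted sectors. This birational invariant
is asymptotic to the number of points of the all-light space. In particular,
every smooth proper variety birational to $\M_{g,n}$ over such a field has
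factorially large cohomology. The proof rests on explicit pluricanonical
forms which do not vanish at the most degenerate curves.

Over $\C$, for $g\ge7$, we prove that every smooth projective model on which
the forgetful map to $\overline M_g$ is regular has total Betti number at
least a positive constant times that of the all-light space. Here the tool
is fibrewise quantum cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our starting point is the following problem.

\medskip
\noindent{\bf Question:} {\it How small can a smooth compactification of the
moduli space of $n$-pointed curves of genus $g$ be?}
\medskip

We fix $g\ge2$, put $N=3g-3$, and let $n$ tend to infinity. Size will be
measured by the number of points over a finite field, and by the total Betti
number $b(X)=\sum_i\dim H^i(X)$.

\medskip
\noindent 1.1.\ {\bf Stability conditions and birational models.}
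Every weighted compactification of B.\,Hassett \cite{Hassett} maps
birationally onto the \emph{all-light space}
\[
\Y_n:=\Mb_{g,(0^+)^n},
\]
in which arbitrary collisions of markings are permitted. We write $Y_n$ for
its coarse space. G.\,Cotti \cite{CottiI} asked how the growth of the Euler
characteristic depends on the stability condition, and proved that
\begin{equation}\label{eq:cotti}
\chi(Y_n)=\frac{\gamma_g\,e^{2-2g}}{(N-1)!}\;n!\,n^{N-1}\bigl(1+O(n^{-1})\bigr),
\qquad
\gamma_g=\sum_{\Gamma}\frac1{|\Aut\Gamma|},
\end{equation}
where $\Gamma$ runs over the connected trivalent graphs of genus $g$. For the
Deligne--Mumford space he found an additional exponential factor
$(e-2)^{-n}$. Lowering the weights removes this factor, but it leaves the
factorial.

One might hope that a better compactification would remove the factorial as
well. This happens in genus zero, where $\mathbb P^{n-3}$ is a model. In
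genus $g\ge2$ the factorial comes entirely from the boundary. Indeed, the
$n$-th fibre power of the universal curve over $\M_g$ has total Betti number
$O((2g+2)^n)$. The birational invariants $h^{i,0}$ obey the same bound, so
they give no obstruction. Our aim is to show that there is an obstruction
nonetheless, and that the all-light space is asymptotically optimal.

\medskip
\noindent 1.2.\ {\bf Previous results.}
S.\,Kannan, S.\,Serpente, and C.\,H.\,Yun \cite{KSY} related the
Hodge--Deligne series of the heavy and light chambers. Cotti \cite{CottiII}
extended \eqref{eq:cotti} to a large class of motivic measures, and J.\,Choi
and Y.-H.\,Kiem \cite{ChoiKiem} described the limiting distribution of the
Betti and Hodge numbers in both chambers. These works show in particular
that $b(Y_n)\sim\chi(Y_n)$. They all concern specific compactifications. We
know of no earlier superexponential lower bound for arbitrary smooth models
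in fixed genus.

On the birational side, L.\,Caporaso, J.\,Harris, and B.\,Mazur \cite{CHM}
showed that high fibre powers of families of curves carry many
pluricanonical forms, and A.\,Logan \cite{Logan} gave explicit ranges in
which $\M_{g,n}$ is of general type. V.\,Batyrev \cite{Batyrev} and
C.-L.\,Wang \cite{Wang} compared birational minimal models by $p$-adic
integration. L.\,Katzarkov, M.\,Kontsevich, T.\,Pantev, and T.\,Y.\,Yu
\cite{KKPY} extracted birational invariants from H.\,Iritani's blow-up
theorem for quantum cohomology \cite{Iritani}. We use both of these methods.
The difficulty is that $\Y_n$ is not a minimal model, since its canonical
class is negative on a pencil of unmarked elliptic tails. We therefore
localize each method to the part of $\Y_n$ that produces the leading term
of \eqref{eq:cotti}.

\medskip
\noindent 1.3.\ {\bf The least number of points.}
By a \emph{smooth model} of $\M_{g,n}$ over a field we mean a smooth proper
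Deligne--Mumford stack $\X$, with stabilizers of order invertible in the
field, which shares a dense open subscheme with $\M_{g,n}$. Over $\F_q$ its
\emph{orbifold count} is
\begin{equation}\label{eq:orbcount}
\#_\orb\X(\F_q):=\sum_{(x,\alpha)}\frac{q^{\age(\alpha)}}{|\Aut(x,\alpha)|}.
\end{equation}
The sum is over isomorphism classes of pairs consisting of a point
$x\in\X(\F_q)$ and an embedding
$\alpha\colon\mu_r\hookrightarrow\underline{\Aut}(x)$ with $r\ge1$. If
$0\le w_i<r$ are the weights of $\mu_r$ on $T_x\X$, then
$\age(\alpha)=\sum_iw_i/r$. The terms with $r=1$ add up to the usual
weighted count $\#\X(\F_q)$. For a variety, \eqref{eq:orbcount} is just the
number of rational points. Set
\[
\nu_{g,n}(q):=\inf_{\X}\ \#_\orb\X(\F_q),
\]
the infimum being taken over all smooth models.

\begin{theorem}[Asymptotic minimality]\label{thm:A}
Fix $g\ge2$ and a power $q$ of a prime $p>2g+1$, and put
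$z_q=\log q/(q-1)$. As $n\to\infty$,
\begin{equation}\label{eq:main}
\nu_{g,n}(q)=
\frac{\gamma_g\,e^{(2g-2)(q-2)z_q}}{(N-1)!\,(qz_q)^N}\;
n!\,z_q^{-n}\,n^{N-1}\bigl(1+O(n^{-1})\bigr).
\end{equation}
The same formula holds for $\#\Y_n(\F_q)$ and for $\#_\orb\Y_n(\F_q)$.
\end{theorem}

Thus no stability condition, and no other construction of a smooth model,
improves on the all-light space by more than a factor $1-O(n^{-1})$. The
right-hand side of \eqref{eq:main} is the all-light expression of
\cite{CottiII} at Lefschetz value $q$. The theorem shows that this
expression, including the trivalent constant $\gamma_g$, is determined by
the function fields of the spaces $\M_{g,n}$.

\begin{corollary}[Factorial cohomology is unavoidable]\label{cor:A}
For $g$ and $q$ as above there is $c>0$ such that, for all large $n$, every
smooth proper variety $X$ birational to $\M_{g,n}$ over $\F_q$ satisfies
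\[
b(X)\ \ge\ c\;n!\,n^{N-1}\Bigl(\frac{q-1}{q\log q}\Bigr)^{n}.
\]
The same bound holds if $X$ is smooth, proper, and birational to $\M_{g,n}$
over a number field, with good reduction at a prime of norm $q$.
\end{corollary}

The geometric input is Proposition~\ref{prop:forms}. For a suitable constant
$a$, the pluricanonical system has no base point at a totally degenerate
curve with at least $a$ markings over every node. Almost all
$\F_q$-points of $\Y_n$ are of this kind.

\medskip
\noindent 1.4.\ {\bf Betti numbers of complex models.}
The passage from points to Betti numbers in Corollary~\ref{cor:A} loses an
exponential factor. Over $\C$ we recover the exact order of growth
\eqref{eq:cotti} for a large class of models. It contains every projective
resolution of a coarse Hassett space, and every smooth projective model over
which the universal curve extends to a family of nodal curves. Let $a_g$ be
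the number of connected trivalent graphs of genus $g$ with trivial
automorphism group.

\begin{theorem}[Complex models]\label{thm:B}
Let $g\ge7$. Then $a_g>0$, and every smooth complex projective variety $X$
birational to $\M_{g,n}$ for which the forgetful map
$X\dashrightarrow\overline M_g$ is a morphism satisfies
\[
b(X)\ \ge\ \Bigl(\frac{a_g}{\gamma_g}-O(n^{-1})\Bigr)\chi(Y_n).
\]
The implied constant depends only on $g$.
\end{theorem}

By the enumeration of unlabeled cubic graphs \cite{Bollobas}, the ratio
$a_g/\gamma_g$ tends to $e^{-2}$ as $g\to\infty$.

\begin{remark}
Theorem~\ref{thm:B} is less complete than Theorem~\ref{thm:A}. It has a
hypothesis on the forgetful map, it omits the genera $g\le6$, and its
constant is smaller than one. We do not know whether these restrictions can
be removed. On the other hand, $b(X)$ cannot be replaced by $\chi(X)$, which
becomes negative after blowing up a curve of large genus.
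\qrem\end{remark}

\noindent 1.5.\ {\bf Organization of the paper.}
Section~\ref{sec:geometry} describes the fibres of $\Y_n$ over $\Mb_g$, and
shows that those over trivalent graph curves carry almost all points and
almost all cohomology. Section~\ref{sec:forms} constructs the pluricanonical
forms. In Section~\ref{sec:finite} we integrate them over a local field and
prove Theorem~\ref{thm:A} and Corollary~\ref{cor:A}.
Section~\ref{sec:complex} contains the proof of Theorem~\ref{thm:B}.

\medskip
\noindent{\bf Notation and conventions.}
The ground field $k$ is either $\C$ or a finite field $\F_q$ of
characteristic $p>2g+1$. We assume $n\ge1$ and write $d=N+n=\dim\Y_n$.
Cohomology has complex coefficients over $\C$, and is geometric $\ell$-adic
cohomology over other fields. Line bundles are often written additively.
Implied constants depend only on $g$ and $q$. Remarks end with $\spadesuit$.

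\section{The all-light space over $\Mb_g$}\label{sec:geometry}

\subsection{Fibres and the canonical class}
The stack $\Y_n$ is smooth and proper, with projective coarse space
\cite[Theorem~2.1]{Hassett}. Let $f\colon\Y_n\to\Mb_g$ be the forgetful
morphism, and let $\pi\colon\mathcal C\to\Mb_g$ be the universal curve.

We recall the description of a geometric point $y$ of $\Y_n$ given in
\cite[Section~4]{CottiI}. It determines a stable curve $C=f(y)$ and points
$x_1,\dots,x_n\in C$, the images of the markings. If a node of $C$ equals
$x_i$ for exactly $j\ge1$ indices, it is replaced by a chain of projective
lines, called \emph{bridges}. Each bridge carries at least one of these $j$
markings. Such chains form the Losev--Manin space $\overline L_j$
\cite{LM}, for which $b(\overline L_j)=\chi(\overline L_j)=j!$.

A stable curve has at most $N$ nodes. Equality holds exactly for the
\emph{graph curves}, which are obtained by gluing three-pointed lines
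according to a trivalent graph.

\begin{definition}
A point of $\Y_n$ is \emph{$a$-balanced} if $C$ is a graph curve and every
node of $C$ has at least $a$ markings over it.
\end{definition}

The assignments $y\mapsto x_i$ are morphisms $\Y_n\to\mathcal C$. Let
$\omega_i$ be the corresponding pull-backs of the relative dualizing sheaf
$\omega$. Then
\begin{equation}\label{eq:K}
K_{\Y_n}=f^*K_{\Mb_g}+\omega_1+\dots+\omega_n .
\end{equation}
Indeed, a curve with a bridge has at least two nodes, so such curves form a
locus of codimension two. Its complement is the $n$-th fibre power of the
smooth locus of $\pi$, where \eqref{eq:K} is clear.

\subsection{Automorphisms}
An automorphism of $y$ which is trivial on $C$ fixes three points on every
bridge. Hence $\Aut(y)\subseteq\Aut(C)$, and $f$ is representable. The group
$\Aut(C)$ acts faithfully on the generalized Jacobian
\cite[Theorem~1.13]{DM}, so its order has no prime factor larger than
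$2g+1$. Thus $\Y_n$ is a smooth model in our sense. We fix an upper bound
$B$ for the orders of the groups $\Aut(C)$.

Let $\sigma\in\Aut(y)$. We call a node of $C$ \emph{neutral} if $\sigma$
fixes both of its branches. We call the $i$-th marking \emph{pinned} if
$x_i$ is a node which is not neutral, or a smooth point of a component on
which $\sigma$ is not the identity.

\begin{lemma}[Pinned markings and fixed loci]\label{lem:codim}
A node which is not neutral carries at most one bridge. If $j$ markings are
pinned, and $\sigma$ has $c$ eigenvalues different from $1$ on $T_y\Y_n$,
then
\[
j-N\ \le\ c\ \le\ j+3N .
\]
\end{lemma}

\begin{proof}
Over a neutral node, $\sigma$ fixes three points on each bridge, so it is
the identity on the whole chain. If a node which is not neutral carries a
chain, then $\sigma$ reverses this chain. Since every bridge has a marking,
the chain is a single bridge, and $\sigma$ acts nontrivially on it. By
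tameness, the pinned markings are therefore exactly those whose tangent line
has a nontrivial action of $\sigma$.

The space $T_y\Y_n$ has a $\sigma$-stable filtration with three graded
pieces. The first is the sum of the tangent lines at the markings, modulo
one vector field for each bridge. At most $N$ of these vector fields are not
fixed, so this piece has between $j-N$ and $j$ nontrivial eigenvalues. The
second piece consists of the locally trivial deformations of $C$, and has
dimension at most $N$. The third is the sum of the smoothing lines of the
nodes. A node joining two bridges has a trivial smoothing line, and there
are at most $2N$ other nodes.
\end{proof}

\subsection{Counting points}
Let $k=\F_q$. A bridge with $j$ markings has moduli space
$\mathbb G_m^{j-1}$. Therefore
\[
P(z):=1+\sum_{j\ge1}\#\overline L_j(\F_q)\frac{z^j}{j!}
=\Bigl(1-\frac{e^{(q-1)z}-1}{q-1}\Bigr)^{-1}.
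\]
This function is meromorphic on $\C$. Its only pole of least modulus is
$z_q$, with principal part $(qz_q)^{-1}(1-z/z_q)^{-1}$.

\begin{proposition}[Almost all points are balanced]\label{prop:count}
Fix $a\ge1$. The weighted number of $a$-balanced $\F_q$-points of $\Y_n$,
the number $\#\Y_n(\F_q)$, and the number $\#_\orb\Y_n(\F_q)$ are all given
by the right-hand side of \eqref{eq:main}.
\end{proposition}

\begin{proof}
Since $f$ is representable, $\#\Y_n(\F_q)$ is the sum, over the finitely
many stable curves $C/\F_q$, of the number of rational points of the fibre
divided by $|\Aut_{\F_q}C|$. At a rational point of the fibre, every $x_i$
is a rational point of $C$. The exponential generating series of the fibre
is thus a product over $C(\F_q)$.

A smooth point contributes $e^z$, and a node with rational branches
contributes $P(z)$. Over a node with conjugate branches, Frobenius reverses
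the chain, which must then be a single bridge. There are at most $(q+1)^j$
such bridges with $j$ markings, so this factor is entire.

Consequently the pole at $z_q$ has order less than $N$, unless $C$ is a graph
curve all of whose branches are rational. Each trivalent graph $\Gamma$ gives
exactly one such curve. It has automorphism group $\Aut\Gamma$ and
$(2g-2)(q-2)$ smooth rational points. Together, these curves contribute
\[
\gamma_g\,e^{(2g-2)(q-2)z}P(z)^N .
\]
Extracting coefficients proves the formula for $\#\Y_n(\F_q)$. To count the
$a$-balanced points over these curves, we subtract from $P$ its Taylor
polynomial of degree $a-1$. This does not change the leading polar term.

It remains to bound the terms of \eqref{eq:orbcount} with $r>1$. They lie
over finitely many pairs $(C,\alpha)$. Fix one, and let $\sigma$ generate
the image of $\alpha$ over $\bar k$. The number $E$ of neutral nodes is less
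than $N$, since otherwise $\sigma$ would fix three points on every component
of a graph curve. By Lemma~\ref{lem:codim}, the age at a point with $j$
pinned markings is at most $j+3N$. A pinned marking lies at a smooth point
of $C$ or on a chain of length one. Hence the contribution of $(C,\alpha)$
is bounded coefficientwise by $q^{3N}e^{Az}P(z)^E$ for some constant $A$.
It is therefore $O(n!\,z_q^{-n}n^{N-2})$.
\end{proof}

\subsection{Cohomology away from the graph curves}
Let $k=\C$, and let $Y_n'\subset Y_n$ be the union of the fibres over the
graph curves.

\begin{lemma}\label{lem:rest}
We have $\dim H_c^*(Y_n\setminus Y_n')=O(n!\,n^{N-2})$. In particular, the
kernel of $H_*(Y_n')\to H_*(Y_n)$ has dimension $O(n!\,n^{N-2})$.
\end{lemma}

\begin{proof}
The dimension of $H_c^*$ is subadditive in stratifications, and does not
increase under finite quotients. Fix a stable graph with $E<N$ edges, and
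let $\M$ be the product of the moduli stacks attached to its vertices.
Stratify the corresponding locus of $Y_n$ by the sets of markings lying over
each node. Each stratum is a finite quotient of a product
\[
\mathcal V_{n_0}\times\overline L_{n_1}\times\dots\times\overline L_{n_E},
\qquad n_0+\dots+n_E=n .
\]
Here $\overline L_0$ is a point, and $\mathcal V_{n_0}$ is the $n_0$-th fibre
power of the smooth locus of the universal curve over $\M$.

The map $\mathcal V_{n_0}\to\M$ is a topological fibre bundle. The compactly
supported cohomology of a local system on the fixed stack $\M$ has dimension
at most a constant times its rank. So the Leray spectral sequence gives
$\dim H_c^*(\mathcal V_{n_0})\le A^{n_0+1}$ for some constant $A$. Summing
over the strata, we obtain the bound
$A\,n!\,[z^n]\,e^{Az}(1-z)^{-E}=O(n!\,n^{N-2})$. The last assertion follows
from the exact sequence of the pair $(Y_n,Y_n')$.
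\end{proof}

\section{Pluricanonical forms}\label{sec:forms}

\subsection{An extension criterion}
We call a rational $m$-canonical form on $\M_{g,n}$ \emph{regular} if it has
no pole along any prime divisor of any normal variety birational to
$\M_{g,n}$. A regular form defines a section of $mK_\X$ on every smooth
model $\X$. To see this, pull it back from the smooth locus of the coarse
space, whose complement has codimension at least two.

Conversely, a section of $mK_{\Y_n}$ may fail to be regular, because of the
stabilizers. The next lemma is a crude version of the Reid--Tai criterion
used in \cite{HM}. By a \emph{chart} we mean a presentation $[V/G]$ of
$\Y_{n,\bar k}$ over an \'etale neighbourhood in its coarse space, with $V$
smooth and connected, and $G$ the stabilizer of a point.

\begin{lemma}\label{lem:extension}
Let $\eta\in H^0(\Y_n,mK_{\Y_n})$. Suppose that for every chart $[V/G]$,
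every $\sigma\ne1$ in $G$, and every component $Z$ of the fixed locus
$V^\sigma$, we have
\begin{equation}\label{eq:criterion}
\codim Z+\frac1m\ord_Z\eta\ \ge\ B .
\end{equation}
Then $\eta$ is regular.
\end{lemma}

\begin{proof}
We may work over $\bar k$. Let $D$ be a prime divisor on a normal birational
model. After shrinking this model around the generic point of $D$, we may
assume that it maps to $Y_n$. After an \'etale base change, it maps
birationally to $V/G$ for some chart. Normalize it in the function field of
$V$, and choose a prime divisor $D'$ above $D$. The inertia group of $D'$ is
cyclic, of order $e\le B$ invertible in $k$, and
\[
\ord_{D'}\eta+m=e\,(\ord_D\eta+m).
\]
Since $V$ is smooth, $\ord_{D'}\eta\ge0$. This settles the case $e=1$.

If $e>1$, a generator $\sigma$ of the inertia group acts trivially on $D'$.
So $D'$ maps into a component $Z$ of $V^\sigma$, which is smooth by tameness.
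Choose local coordinates $v_1,\dots,v_d$ on $V$ such that
$Z=\{v_1=\dots=v_c=0\}$. The functions $v_1,\dots,v_c$ vanish on $D'$, so
$dv_1\wedge\dots\wedge dv_d$ vanishes along $D'$ to order at least $c-1$.
Hence
\[
\ord_{D'}\eta+m\ \ge\ \ord_Z\eta+mc\ \ge\ mB\ \ge\ me,
\]
and $\ord_D\eta\ge0$.
\end{proof}

\subsection{The determinant of quadratic differentials}
The bundle $\pi_*\omega^2$ has rank $N$ and determinant
$\lambda_2=13\lambda-\delta$. For a set $I$ of $N$ markings, evaluation at
the points $x_i$ is a map
$f^*\pi_*\omega^2\to\bigoplus_{i\in I}\omega_i^2$. Its determinant is a
section
\[
\Theta_I\in H^0\Bigl(\Y_n,\ 2\sum_{i\in I}\omega_i-f^*\lambda_2\Bigr).
\]
It vanishes at $y$ exactly when some nonzero section of $\omega_C^2$ vanishes
at all the points $x_i$ with $i\in I$.

\begin{lemma}\label{lem:theta}
Let $y$ be a geometric point of $\Y_n$.
\begin{enumerate}
\item If $C$ is a graph curve and the points $x_i$, $i\in I$, are its $N$
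nodes, then $\Theta_I(y)\ne0$.
\item If $\Theta_I(y)\ne0$ and $1\ne\sigma\in\Aut(y)$, then $I$ contains a
marking pinned by $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the normalization of each component, $\omega_C^2$ has degree two. A
section vanishing at all nodes has three zeros there, so it is zero.

(2) Normalize $C$ at all neutral nodes, and mark their preimages. The result
is a disjoint union of stable pointed curves. An irreducible component on
which $\sigma$ is the identity has only neutral nodes, so it forms a
connected component by itself. Since $\sigma\ne1$, there is a connected
component $(C';y_1,\dots,y_r)$, of arithmetic genus $g'$, such that $\sigma$
is the identity on no irreducible component of $C'$.

The points $y_l$ are fixed by $\sigma$, so $C'$ is not a three-pointed line.
Thus $3g'-3+r>0$, and by Riemann--Roch the bundle
$\omega_{C'}^2(\sum y_l)$ has a nonzero section. The pull-back of
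$\omega_C^2$ to $C'$ is $\omega_{C'}^2(2\sum y_l)$. Our section therefore
extends by zero to a section of $\omega_C^2$, which vanishes at all neutral
nodes and on all components outside $C'$. In particular it vanishes at every
marking which is not pinned. As $\Theta_I(y)\ne0$, some marking of $I$ is
pinned.
\end{proof}

\subsection{Forms which do not vanish at balanced points}
We need two positivity theorems. D.\,Mumford \cite[Section~5]{Mumford} proved
that $s\lambda-\delta$ is ample on $\overline M_g$ for $s\ge11.2$, in every
characteristic. In particular $\lambda_2$ is ample. S.\,Keel
\cite[Theorem~0.4]{Keel} proved that in positive characteristic $\omega$ is
semiample on $\mathcal C$.

\begin{proposition}[Freeness at balanced points]\label{prop:forms}
Let $k=\F_q$. There are integers $a,m\ge1$, independent of $n$, with the
following property. For every $a$-balanced point $y$ of $\Y_n$ there is a
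regular $m$-canonical form, defined over $\F_q$, which does not vanish at
$y$ as a section of $mK_{\Y_n}$.
\end{proposition}

\begin{proof}
Choose $a\ge3B+N$ so that $2K_{\Mb_g}+a\lambda_2$ is ample. Choose an even
$m$ so that $mK_{\Mb_g}+\frac{am}2\lambda_2$ and $m\omega$ are globally
generated.

Since $y$ is $a$-balanced, there are disjoint sets of markings
$I_1,\dots,I_a$, each containing exactly one marking over every node. Let
$J$ be the set of the remaining markings. Choose sections, defined over
$\F_q$,
\[
s\in H^0\bigl(\Mb_g,\ mK_{\Mb_g}+\tfrac{am}2\lambda_2\bigr),
\qquad u_i\in H^0(\Y_n,m\omega_i)\quad(i\in J),
\]
with $s(C)\ne0$ and $u_i(y)\ne0$. By \eqref{eq:K},
\[
\eta:=f^*s\cdot\prod_{l=1}^a\Theta_{I_l}^{m/2}\cdot\prod_{i\in J}u_i
\]
is a section of $mK_{\Y_n}$. By Lemma~\ref{lem:theta}(1), it does not vanish
at $y$.

We verify \eqref{eq:criterion} for a component $Z$ of a fixed locus
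$V^\sigma$. If at least $2B$ of the sections $\Theta_{I_l}$ vanish
identically on $Z$, then $\ord_Z\eta\ge mB$. Otherwise, at a general point
of $Z$, at least $B+N$ of them are nonzero. By Lemma~\ref{lem:theta}(2), at
least $B+N$ markings are pinned at that point. Lemma~\ref{lem:codim} then
gives $\codim Z\ge B$. Hence $\eta$ is regular by Lemma~\ref{lem:extension}.
\end{proof}

Over $\C$ we shall need only one form, but it must have $m=1$.

\begin{proposition}[A form of top degree]\label{prop:top}
Let $k=\C$ and $g\ge3$. For all large $n$, every smooth projective variety
birational to $\M_{g,n}$ has $h^{d,0}\ne0$.
\end{proposition}

\begin{proof}
The stack $\Mb_g$ is generically a scheme, and a power of $\lambda$ is the
pull-back of an ample bundle under the birational morphism to the Satake
compactification of $M_g$. Hence, for any nonzero torsion-free coherent sheaf
$\mathcal F$ on $\Mb_g$, the sheaf $\mathcal F\otimes\lambda^{l}$ has a
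nonzero section for all large $l$.

Write $n=lg+r$ with $0\le r<g$. Let $\mathcal I$ be the ideal of the locus of
curves with a nontrivial automorphism, and take
$\mathcal F=\mathcal I^B\otimes K_{\Mb_g}\otimes(\pi_*\omega)^{\otimes r}$.
For large $l$ we obtain a nonzero section of
$f^*(K_{\Mb_g}+l\lambda)+\omega_1+\dots+\omega_r$ which vanishes to order at
least $B$ along every fixed locus.

Divide the other markings into $l$ sets $I$ of size $g$. For each of them,
the determinant of $f^*\pi_*\omega\to\bigoplus_{i\in I}\omega_i$ is a
nonzero section of $\sum_{i\in I}\omega_i-f^*\lambda$. The product of all
these sections is a nonzero section of $K_{\Y_n}$, and it is regular by
Lemma~\ref{lem:extension}.
\end{proof}

\section{Smooth models over finite fields}\label{sec:finite}

\subsection{The orbifold measure}
Let $\mathcal O=\F_q[[t]]$ and $F=\F_q((t))$. Let $\X$ be a smooth model over
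$\F_q$, and let $U\subset\X$ be a dense open subscheme. A rational
$m$-canonical form $\eta$ defines a measure $|\eta|^{1/m}$ on the analytic
manifold $U(F)$, for which proper subvarieties are null sets.

Every point of $U(F)$ specializes to a point of the coarse space of $\X$.
Near the latter, choose a generator $\theta$ of some $mK_\X$. The measures
$|\theta|^{1/m}$ do not depend on these choices, and they glue to a measure
$\mu_\X$ on $U(F)$. By construction,
\begin{equation}\label{eq:dominate}
|\eta|^{1/m}\le\mu_\X\qquad\text{for all }\eta\in H^0(\X,mK_\X),
\end{equation}
with equality at the points whose specialization is not a zero of $\eta$.

The following formula is due to A.\,Weil \cite{Weil} for varieties. For
finite quotients see T.\,Yasuda \cite{Yasuda}, and M.\,Groechenig, D.\,Wyss,
and P.\,Ziegler \cite[Theorem~2.21]{GWZ}. The argument is local, and we
recall it.

\begin{proposition}[Orbifold formula]\label{prop:weil}
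The set $U(F)$ is a disjoint union of open sets $D(x,\alpha)$, indexed by the
pairs in \eqref{eq:orbcount}. The points of $D(x,\alpha)$ specialize to the
image of $x$, and
\[
\mu_\X\bigl(D(x,\alpha)\bigr)=\frac{q^{\age(\alpha)-d}}{|\Aut(x,\alpha)|}.
\]
In particular, $q^d\mu_\X(U(F))=\#_\orb\X(\F_q)$.
\end{proposition}

\begin{proof}
A rational point of the coarse space lifts to a point $x_0\in\X(\F_q)$,
because finite gerbes over $\F_q$ are neutral. Put
$G=\underline{\Aut}(x_0)$. By tameness, the completion of $\X$ at this point
is $[\widehat T/G]$, where $\widehat T$ is the completion of $T_{x_0}\X$ at
the origin. A point of $U(F)$ with this specialization consists of a
$G$-torsor over $F$ and an equivariant map from it to the open unit polydisc
of $T_{x_0}\X$.

Such a torsor is tamely ramified. The tame Galois group of $F$ is the
semidirect product of $\varprojlim\mu_r$ and $\operatorname{Gal}(\bar k/k)$.
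The restriction of a cocycle to the second factor defines a form $x$ of
$x_0$. Its restriction to the first factor defines an embedding
$\alpha\colon\mu_r\hookrightarrow\underline{\Aut}(x)$ over $\F_q$. This
identifies the groupoid of torsors with the groupoid of pairs $(x,\alpha)$.

Diagonalize the action of $\mu_r$ on $T_x\X$, with weights $w_i$. After
replacing $\alpha$ by its inverse if necessary in this identification, the
equivariant maps form the lattice $\bigoplus_it^{1-w_i/r}\mathcal O$. Its
measure is $q^{\age(\alpha)-d}$. The maps which land in $U$ form a subset of
full measure, on which $\Aut(x,\alpha)$ acts freely. The quotient is
$D(x,\alpha)$.
\end{proof}

\subsection{The least number of points}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\X$ be a smooth model, and let $U$ be a dense open subscheme common to
$\X$ and $\Y_n$. Take $a$ and $m$ as in Proposition~\ref{prop:forms}. For an
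$a$-balanced point $y\in\Y_n(\F_q)$, let $\eta_y$ be the form given by that
proposition. Let $D_y\subset U(F)$ be the set attached by
Proposition~\ref{prop:weil} to $y$ and the trivial embedding.

The form $\eta_y$ does not vanish at $y$. Being regular, it is also a section
of $mK_\X$. Applying \eqref{eq:dominate} to both models, we find
\[
\mu_{\Y_n}=|\eta_y|^{1/m}\le\mu_\X\qquad\text{on }D_y .
\]
The sets $D_y$ are disjoint, so
\[
\#_\orb\X(\F_q)\ \ge\ q^d\sum_y\mu_{\Y_n}(D_y)
=\sum_{y\ a\text{-balanced}}\frac1{|\Aut_{\F_q}(y)|}.
\]
Thus $\nu_{g,n}(q)$ lies between the weighted number of $a$-balanced points
and $\#_\orb\Y_n(\F_q)$. Proposition~\ref{prop:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
By Deligne's theorem, the eigenvalues of Frobenius on $H^*(X)$ have modulus
at most $q^d$. The trace formula gives $b(X)\ge q^{-d}\,\#X(\F_q)$, and the
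first assertion follows from \eqref{eq:main}.

For the second, let $\mathfrak X$ be a smooth proper model of $X$ over the
local ring of the given prime. We use the argument of T.\,Matsusaka and
Mumford \cite{MM}. The special fibre of $\M_{g,n}$ defines a divisorial
valuation of the function field of $X$, with residue field
$\F_q(\M_{g,n})$. If its centre on the regular scheme $\mathfrak X$ had
codimension at least two, this field would be ruled, by Abhyankar's lemma.
For large $n$ that is impossible, since the field carries a nonzero regular
pluricanonical form. Hence the special fibre of $\mathfrak X$ is birational
to $\M_{g,n}$ over $\F_q$. It has the same Betti numbers as $X$.
\end{proof}

\section{Smooth models over the complex numbers}\label{sec:complex}

This section adapts two observations from \cite{KKPY}. A nef canonical class
forces quantum multiplication by the Euler field to have a single eigenvalue.
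Moreover, Hodge types can distinguish an eigenspace from the contributions of
blow-up centres. We apply them relative to a base, and assume nefness only on
finitely many fibres.

\subsection{Fibrewise quantum cohomology}
Let $W$ be a smooth projective variety of dimension $d$, with a morphism to a
projective variety $T$. An effective curve class $\beta$, taken modulo
torsion, is \emph{vertical} if its image in $T$ is zero. Choose a basis
$\phi_i\in H^{2p_i}(W)$ of the span of the Hodge classes, with $\phi_0=1$,
and put $\tau=\sum_i\tau^i\phi_i$.

Let $\star_\tau$ be the big quantum product on $H^*(W)$, in which we set the
Novikov monomial $Q^\beta$ equal to zero whenever $\beta$ is not vertical.
This is a ring homomorphism on the coefficients, because the vertical classes
form a face of the effective monoid. Put
\[
\mathsf E=c_1(W)+\sum_i(1-p_i)\tau^i\phi_i,
\qquad
\kappa_W=(\mathsf E\star_\tau)-\tau^0 .
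\]
By the unit axiom, $\kappa_W$ does not depend on $\tau^0$.

\begin{definition}
Let $n_0(W/T)$ be the multiplicity of zero as a root of the characteristic
polynomial of $\kappa_W$, acting on all of $H^*(W)$.
\end{definition}

Clearly $n_0(W/T)\le b(W)$. The next lemma gives a lower bound.

\begin{lemma}[Nef fibres]\label{lem:nef}
Let $S\subset T$ be a finite set, with preimage $W_S\subset W$. If $K_W$ has
nonnegative degree on every curve in $W_S$, then
\[
n_0(W/T)\ \ge\ \rank\bigl(H_*(W_S)\to H_*(W)\bigr).
\]
\end{lemma}

\begin{proof}
Let $H_S$ be the image of $H^*(W,W\setminus W_S)\to H^*(W)$. This is a graded
subspace, Poincar\'e dual to the image of $H_*(W_S)$. The coefficients of
$\kappa_W(\xi)$ are linear combinations of classes
\begin{equation}\label{eq:corr}
(\mathrm{ev}_2)_*\Bigl(\mathrm{ev}_1^*\xi\cup\prod_{l=1}^{s}
\mathrm{ev}_{l+2}^*\zeta_l\cap[\Mb_{0,s+2}(W,\beta)]^{\mathrm{vir}}\Bigr),
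\end{equation}
where $s\ge1$, the class $\beta$ is vertical, and $\deg\zeta_l\ge2$.

Let $\xi\in H_S$ be homogeneous. A vertical stable map which meets $W_S$ has
its whole image in $W_S$. The cap product in \eqref{eq:corr} is supported on
the locus of such maps. Hence \eqref{eq:corr} belongs to $H_S$, and it
vanishes if $K_W\cdot\beta<0$. If $K_W\cdot\beta\ge0$, its degree is
\[
\deg\xi+2+\sum_l(\deg\zeta_l-2)+2K_W\cdot\beta\ \ge\ \deg\xi+2 .
\]
Thus $\kappa_W$ preserves the module spanned by $H_S$ and is nilpotent on it.
\end{proof}

\begin{lemma}[Forms of top degree]\label{lem:kill}
The operator $\kappa_W$ vanishes on $H^{d,0}(W)$.
\end{lemma}

\begin{proof}
Let $0\ne\xi\in H^{d,0}(W)$. Its cup product with a Hodge class of positive
degree is zero for reasons of type. This disposes of $\beta=0$ in
\eqref{eq:corr}. Since $\xi\neq0$, the variety $W$ is not uniruled. So for
$\beta\ne0$ the image of $\mathrm{ev}_1$ is a closed subvariety of dimension
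less than $d$. The step $F^d$ of the Hodge filtration on its cohomology is
zero, and therefore $\mathrm{ev}_1^*\xi=0$.
\end{proof}

\subsection{Invariance under blow-ups}
Let $\varphi\colon\widetilde W\to W$ be the blow-up of a smooth connected
subvariety $Z$ of codimension $r\ge2$, with exceptional divisor $D$. Let
$\fq$ be a variable of degree $2(r-1)$, and let $\Lambda$ be the graded
completion of the Novikov ring of $W$ with $\fq^{\pm1/(2r-2)}$ adjoined. The
Novikov monomials of $\widetilde W$ and of $Z$ are mapped to $\Lambda$ by
\[
\widetilde Q^\beta\mapsto Q^{\varphi_*\beta}\fq^{-D\cdot\beta},
\qquad
Q_Z^\beta\mapsto Q^{\beta}\fq^{-c_1(N_{Z/W})\cdot\beta/(r-1)} .
\]
The first map is injective. We use the following part of Iritani's
decomposition theorem, which concerns the full quantum products.

\begin{theorem}[{\cite[Theorems 1.1 and 5.18]{Iritani}, \cite{IritaniNotes}}]
\label{thm:iritani}
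There is a homogeneous, invertible formal change of variables over $\Lambda$,
\[
H^*(\widetilde W)\ni\tilde\tau\longmapsto
(\tau,\varsigma_0,\dots,\varsigma_{r-2})\in H^*(W)\oplus H^*(Z)^{\oplus(r-1)},
\]
with $\tau^\circ:=\tau|_{Q=\tilde\tau=0}\in\fq^{-1}H^*(W)[\fq^{-1}]$. There
is also an isomorphism $\Psi$ from $H^*(\widetilde W)$ to
$H^*(W)\oplus H^*(Z)^{\oplus(r-1)}$, over $\Lambda[[\tilde\tau]]$, which
transforms $\mathsf E\star_{\tilde\tau}$ into
$(\mathsf E\star_\tau)\oplus\bigoplus_j(\mathsf E\star_{\varsigma_j})$.

Both are equivariant for the Hodge group. In particular, the change of
variables restricts to an isomorphism between the spans of the Hodge classes.
For $\tilde\tau$ in this span, $\Psi$ preserves the grading in which
$H^{u,v}$ has degree $u-v$.
\end{theorem}

Here $\Psi$ is the value at $z=0$ of Iritani's isomorphism of quantum
connections.

\begin{proposition}[Birational invariance]\label{prop:invariance}
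Let $W$ and $X$ be smooth projective varieties over $T$ which are birational
over $T$. If $h^{d,0}(W)\ne0$, then $n_0(W/T)=n_0(X/T)$.
\end{proposition}

\begin{proof}
By weak factorization \cite[Theorem~0.1.1]{AKMW}, the two varieties are
joined by blow-ups and blow-downs with smooth centres. Every intermediate
variety is projective and maps to $W$ or to $X$, hence to $T$. So we may
assume that $X=\widetilde W$ is a blow-up of $W$.

In Theorem~\ref{thm:iritani}, restrict $\tilde\tau$ to Hodge classes, take
curve classes modulo torsion, and set $Q^\beta=0$ for nonvertical $\beta$.
The coefficient ring becomes an integral domain $R$, and all the quantum
products become the fibrewise ones.

The part of $H^*(Z)$ with $u-v=d$ is zero. Hence $\Psi$ restricts to an
isomorphism $H^{d,0}(\widetilde W)\otimes R\to H^{d,0}(W)\otimes R$. By
Lemma~\ref{lem:kill}, the Euler fields act on these nonzero modules by the
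scalars $\tilde\tau^0$ and $\tau^0$. Thus $\tau^0=\tilde\tau^0$ in $R$, and
\begin{equation}\label{eq:charpoly}
\det(x-\kappa_{\widetilde W})
=\det(x-\kappa_W)\cdot\prod_{j=0}^{r-2}
\det\bigl(x+\tau^0-\varsigma_j^0-\kappa_Z(\varsigma_j)\bigr)
\qquad\text{in }R[x].
\end{equation}

Up to additive constants, the components of $\tau$ and of the $\varsigma_j$
are independent formal coordinates. The operator $\kappa_Z(\varsigma_j)$ does
not involve $\varsigma_j^0$. So at $x=0$ the $j$-th factor of the product is,
up to sign, a monic polynomial in $\varsigma_j^0$, and it is not zero. The
first two determinants in \eqref{eq:charpoly} therefore vanish to the same
order at $x=0$.

It remains to see that these orders are unchanged by passing to $R$. For
$\widetilde W$ this holds because its Novikov ring is embedded. For $W$,
consider a coefficient of $\det(x-\kappa_W)$. By homogeneity, its
$Q^\beta$-term is a polynomial in the variables $\tau^i$ with $p_i\ge2$. Also
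by homogeneity, $\tau^\circ$ has only such components. Translating these
variables by $\tau^\circ$ does not turn a nonzero polynomial into zero.
\end{proof}

\subsection{The lower bound for Betti numbers}

\begin{lemma}[Asymmetric graphs]\label{lem:asym}
We have $a_g>0$ for every $g\ge7$.
\end{lemma}

\begin{proof}
Triangulate a polygon with vertices $v_0,\dots,v_{g-2}$ by the diagonals
from $v_0$, and glue a further triangle to the side $v_1v_2$. Cone off the
boundary of the resulting $g$-gon. We obtain a triangulation of the sphere
with $2g-2$ triangles. The cone point has degree $g$, the vertex $v_0$ has
degree $g-1\ge6$, and all other vertices have degree at most $5$.

An automorphism of this triangulation fixes the edge joining the cone point
to $v_0$. The two triangles on this edge have third vertices $v_1$ and
$v_{g-2}$, of degrees $4$ and $3$. So the automorphism fixes a triangle
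pointwise, and it is trivial. The dual graph is trivalent of genus $g$,
planar, and $3$-connected. By Whitney's theorem, all its automorphisms come
from the triangulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $n$ is large. Let $T=\overline M_g$, and let $S\subset T$
consist of the $a_g$ graph curves without nontrivial automorphisms. Over a
neighbourhood of $S$ the stack $\Y_n$ has trivial stabilizers, so $Y_n$ is
smooth there. Choose a projective resolution $W\to Y_n$ which is an
isomorphism over the smooth locus. Then $W_S$ is identified with a union of
connected components of $Y_n'$.

By \eqref{eq:K}, the restriction of $K_W$ to the fibre over $C\in S$ is
pulled back from the ample bundle $\omega_C^{\boxtimes n}$ on $C^n$. So
Lemma~\ref{lem:nef} applies. By Proposition~\ref{prop:top}, we have
$h^{d,0}(W)\ne0$. Using Proposition~\ref{prop:invariance} and then
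Lemma~\ref{lem:rest}, we obtain
\begin{align*}
b(X)\ \ge\ n_0(X/T)=n_0(W/T)
&\ \ge\ \rank\bigl(H_*(W_S)\to H_*(W)\bigr)\\
&\ \ge\ \rank\bigl(H_*(W_S)\to H_*(Y_n)\bigr)\\
&\ \ge\ \chi(W_S)-O(n!\,n^{N-2}).
\end{align*}
The smooth locus of a graph curve has Euler characteristic $2-2g$, and
$\chi(\overline L_j)=j!$. Therefore
\[
\chi(W_S)=a_g\,n!\,[z^n]\frac{e^{(2-2g)z}}{(1-z)^N}
=\frac{a_g\,e^{2-2g}}{(N-1)!}\;n!\,n^{N-1}\bigl(1+O(n^{-1})\bigr).
\]
Comparison with \eqref{eq:cotti}, together with Lemma~\ref{lem:asym}, proves
the theorem.
\end{proof}

\end{document}
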